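\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of compact support with stable noise]{A short proof of the compact support property for stochastic heat equations with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a non-negative weak solution of
\[\partial_t Y=\Delta Y+Y^\gamma\dot L\]
on $\R^d$, where $\dot L$ is a one-sided white stable noise of index $\alpha\in(1,2)$ and $d<2/(\alpha-1)$. Hughes proved that compactness of the support is preserved when $d=1$ and $2-\alpha<\gamma<1$, and when $d\geq2$ and $1/\alpha\leq\gamma<1$. We give a short proof based on one test function and one stopping time. It covers every $\gamma\in(0,1)$ in all these dimensions, and it shows that the support becomes compact instantly from any finite initial measure. Both extensions were conjectured by Hughes.
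\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the supports of non-negative solutions of
\begin{equation}\label{e_spde}
\partial_tY(t,x)=\Delta Y(t,x)+Y(t,x)^\gamma\dot L(t,x),\qquad t>0,\ x\in\R^d,
\end{equation}
where $\dot L$ is a space-time white $\alpha$-stable noise without negative jumps. Our standing assumptions are
\begin{equation}\label{e_param}
1<\alpha<2,\qquad 0<\gamma<1,\qquad 1\leq d<\frac{2}{\alpha-1},
\end{equation}
and we put $p:=\alpha\gamma$, so that $p<\alpha$. Hughes \cite{H} established the compact support property in part of this range. We reprove his theorem by a direct argument, which turns out to work in the whole range.

Section~\ref{ss_prel} defines the noise and the solutions. Section~\ref{ss_csp} contains the theorem, its history and a description of the proof.

\subsection{Preliminaries}\label{ss_prel}
We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\bP)$ satisfying the usual conditions. The noise is the martingale measure $L(ds,dx)=\int_0^\infty z\,\tilde N(ds,dx,dz)$, where $\tilde N$ is a compensated $\cF_t$-Poisson random measure with intensity $ds\,dx\,\nu(dz)$ and $\nu(dz)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}z^{-1-\alpha}dz$. With this normalization,
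\begin{equation}\label{e_laplace}
\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\nu(dz)=\lambda^\alpha,\qquad\lambda\geq0.
\end{equation}
Let $\cM_f(\R^d)$ be the space of finite measures with the weak topology, and let $\langle\mu,f\rangle=\int f\,d\mu$.

\begin{definition}\label{def_sol}
A weak solution of \eqref{e_spde} started from $Y_0\in\cM_f(\R^d)$ consists of a noise $L$, an adapted c\`adl\`ag $\cM_f(\R^d)$-valued process $(Y_t)_{t\geq0}$, and a predictable field $Y(t,x)\geq0$, with the following properties.
\begin{itemize}
\item Almost surely, $Y_t(dx)=Y(t,x)dx$ for a.e.\ $t>0$.
\item Almost surely, $\int_0^t\int Y(s,x)^p\,dx\,ds<\infty$ for all $t>0$.
\item For each $f\in C_c^\infty(\R^d)$, almost surely, for all $t\geq0$,
\begin{equation}\label{e_weak}
\langle Y_t,f\rangle=\langle Y_0,f\rangle+\int_0^t\langle Y_s,\Delta f\rangle\,ds+\int_0^t\!\!\int f(x)Y(s,x)^\gamma L(ds,dx).
\end{equation}
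\end{itemize}
\end{definition}

Mytnik \cite{My} constructed solutions for all parameters satisfying \eqref{e_param}. In \cite[Definition~1.1]{H}, the identity $Y_t(dx)=Y(t,x)dx$ is required to hold almost surely at each fixed $t>0$. This implies our first condition by Fubini's theorem, so Definition~\ref{def_sol} includes every solution considered there.

\subsection{The compact support property}\label{ss_csp}
For Gaussian white noise and $d=1$, compactness of the support is preserved when $\gamma<1$. This was shown by Iscoe \cite{I} for $\gamma=1/2$, by Shiga \cite{S} for $\gamma<1/2$, and by Mueller and Perkins \cite{MP} in general. It fails for $\gamma\geq1$ by a theorem of Mueller \cite{Mu}. Krylov \cite{K} found a second proof for $\gamma<1$, which Han, Kim and Yi \cite{HKY1} adapted to coloured noise. The same authors \cite{HKY2} recently showed that, for Gaussian white noise, an unbounded support can become compact instantly. They assume uniqueness in law and, when $\gamma>1/2$, a moment condition on the initial state.

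For stable noise, the case $p=1$ is a superprocess and is classical. For other exponents, the only proof we know is that of Hughes \cite[Theorem~1.7]{H}. He obtains part (a) below when $d=1$ and $\gamma\in(2-\alpha,1)$, and when $2\leq d<2/(\alpha-1)$ and $\gamma\in[1/\alpha,1)$. The other cases of (a), as well as part (b), are conjectured in \cite[Section~1.3]{H}.

\begin{theorem}\label{thm_main}
Assume \eqref{e_param}, and let $Y$ be any weak solution of \eqref{e_spde} started from $Y_0\in\cM_f(\R^d)$.

{\bf (a) [Compact initial support]} If $Y_0$ has compact support, then almost surely $\bigcup_{s\in[0,t]}\operatorname{supp}Y_s$ has compact closure for all $t>0$.

{\bf (b) [Finite initial mass]} For any $Y_0$, almost surely $\bigcup_{s\in[\delta,t]}\operatorname{supp}Y_s$ has compact closure for all $0<\delta<t$.
\end{theorem}

The proof in \cite{H} follows Krylov's scheme. It first constructs a pointwise version of the density and bounds its moments. It then derives a formula for the occupation density at a point, or on a hyperplane if $d>1$. Occupation densities at nearby points are compared by means of a time change and the exit law of a stable process, and the comparison is iterated along a convergent sequence of points.

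We need no occupation densities, time change or iteration, and we treat all dimensions together. We show that the probability of charging a cube is at most a constant times the expected occupation of a larger cube (Theorem~\ref{thm_local}). The Borel--Cantelli lemma then gives Theorem~\ref{thm_main}.

To get this estimate, we test the equation against $\phi=w^k-1$, where $w=(1-r\zeta)^{-1}$, $\zeta$ is a smooth cutoff and $r\uparrow1$. The drift of $\langle Y_t,\phi\rangle$ is controlled by $D=\iint w^{k+2}Y$, with the integral taken over the larger cube. The size of its martingale part is measured by $A=\iint\phi^\alpha Y^p$. Since $\langle Y_t,\phi\rangle\geq0$, the drift controls $A$. Conversely, $A$ is essentially $\iint(w^{k/\gamma}Y)^p$, and $k/\gamma>k+2$ for large $k$. Hence $A$ controls, with room to spare, the part of $D$ where $w$ is large, and that part can be absorbed. For $p\geq1$ this converse step is H\"older's inequality. For $p<1$ it also uses a local $L^q$ bound for some $q>1$.

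Several of the ideas have precedents. Using non-negativity to control the martingale part by the drift is central to \cite{K} and to \cite[Lemma~3.9]{H}. Test functions that blow up appear in \cite{I,DIP,S}, where they come from the log-Laplace equation of super-Brownian motion. Taking a high power of a cutoff in order to absorb its derivatives is a standard device for semilinear equations; see for instance \cite{BP}. Moment bounds for stopped stochastic convolutions are used in \cite{YZ,H}, and Hughes also separates small and large values of $Y$ when $p<1$. Our $L^q$ bound is for $\phi Y$ instead of $Y$, and it is small whenever $A$ and $D$ are. This is why no lower bound on $\gamma$ arises.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{s_calc} proves the three facts from stochastic calculus that we need. Section~\ref{s_csp} proves Theorem~\ref{thm_main}. The proof of the $L^q$ bound, which is needed only for $p<1$, is in Section~\ref{s_moment}.

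\medskip
\noindent{\bf Notation.} Spatial integrals with no stated domain are over $\R^d$. For a function $\psi$ of $(s,x)$ we write $\psi_s=\psi(s,\cdot)$. Lebesgue measure is denoted by $|\cdot|$. The letter $C$ stands for finite deterministic constants, not necessarily the same at each occurrence.

\section{Stable stochastic integration}\label{s_calc}

Fix $T>0$. For a predictable field $H\geq0$, let
\[
A_t=\int_0^t\!\!\int H(s,x)^\alpha\,dx\,ds,\qquad M_t=\int_0^t\!\!\int H(s,x)\,L(ds,dx),\qquad t\leq T.
\]
We assume that $A_T<\infty$ almost surely. Since $\int(Hz)^2\wedge(Hz)\,\nu(dz)=CH^\alpha$, the integral $M$ is then defined. It is a purely discontinuous local martingale, with a jump $H(s,x)z$ at each Poisson point $(s,x,z)$; see \cite[Section~II.1d]{JS}. By It\^o's formula and \eqref{e_laplace}, $e^{-\lambda M_t}-\lambda^\alpha\int_0^te^{-\lambda M_s}dA_s$ is a local martingale. Integrating by parts, we find that
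\begin{equation}\label{e_exp}
\exp(-\lambda M_t-\lambda^\alpha A_t)\ \text{ is a local martingale for each }\lambda>0.
\end{equation}

The first lemma bounds $M$ in terms of $A$. Inequalities of this kind are well known \cite{GM,RW,B}. We include a proof, which uses Lenglart's stopping argument \cite{Le}.

\begin{lemma}\label{lemma_upper}
For $a>0$ and $t\leq T$,
\begin{equation}\label{e_tail}
\bP(|M_t|>2a)\leq4\,\E(1\wedge a^{-\alpha}A_t).
\end{equation}
Consequently, $\E(|M_t|^\beta)\leq C(\alpha,\beta)\,\E(A_t^{\beta/\alpha})$ for $0<\beta<\alpha$.
\end{lemma}

\begin{proof}
Replacing $H$ by $H/a$, we may take $a=1$. The function $g(v)=e^{-v}-1+v$ is non-negative, and $g(v)\geq1/e$ for $|v|\geq1$. By \eqref{e_exp}, $g(M+A)-A$ is a local martingale started from $0$. With $\rho=t\wedge\inf\{s:A_s\geq1\}$, Fatou's lemma gives $\E(g(M_\rho+A_\rho))\leq\E(A_\rho)=\E(1\wedge A_t)$. Hence
\[
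\bP(|M_t|>2)\leq\bP(A_t\geq1)+\bP(|M_\rho+A_\rho|\geq1)\leq(1+e)\,\E(1\wedge A_t).
\]
For the moment bound, integrate \eqref{e_tail} against $a^{\beta-1}da$ over $(0,\infty)$.
\end{proof}

The second lemma says that a lower bound on $M$ is enough to control $A$.

\begin{lemma}\label{lemma_lower}
Let $D$ be a bounded, continuous, non-decreasing adapted process with $D_0=0$. Suppose that $M\geq-D$ on $[0,T]$ and that $A_T\leq1$. Then for every $\beta>1$,
\[
\E(A_T^{\beta/\alpha})\leq\frac{2\beta}{\beta-1}\,\E(D_T).
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ let $V_t=\exp(-\lambda(M_t+D_t)-\lambda^\alpha A_t)$, so that $V_t\leq e^{-\lambda^\alpha A_t}\leq1$. By \eqref{e_exp} and integration by parts, $V_t+\lambda\int_0^tV_s\,dD_s$ is a local martingale. It is bounded and starts from $1$, so its mean at time $T$ is $1$. Therefore
\[
\E(1-e^{-\lambda^\alpha A_T})\leq\lambda\,\E(D_T).
\]
Integrate against $\lambda^{-1-\beta}d\lambda$ over $[1,\infty)$. The right side gives $\E(D_T)/(\beta-1)$. On the left, $1-e^{-\lambda^\alpha A_T}\geq1/2$ for $\lambda\geq A_T^{-1/\alpha}$, and $A_T^{-1/\alpha}\geq1$. So the left side gives at least $\E(A_T^{\beta/\alpha})/(2\beta)$.
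\end{proof}

Finally, we record the usual extension of \eqref{e_weak} to time-dependent test functions.

\begin{lemma}\label{lemma_time}
Let $Y$ be a weak solution and $\psi\in C_c^\infty([0,T]\times\R^d)$. Almost surely, for all $t\leq T$,
\[
\langle Y_t,\psi_t\rangle=\langle Y_0,\psi_0\rangle+\int_0^t\langle Y_s,(\partial_s+\Delta)\psi_s\rangle\,ds+\int_0^t\!\!\int\psi\,Y^\gamma\,L(ds,dx).
\]
\end{lemma}

\begin{proof}
If $\psi(s,x)=a(s)f(x)$, this follows from \eqref{e_weak} by integration by parts. By linearity it holds for the Bernstein polynomials $\psi^n$ of $\psi$ in the time variable. As $n\to\infty$, the functions $\psi^n$, $\partial_s\psi^n$ and $\Delta\psi^n$ converge uniformly to $\psi$, $\partial_s\psi$ and $\Delta\psi$. For fixed $t$, the stochastic integrals converge in probability, by \eqref{e_tail} applied to the positive and negative parts of $(\psi^n-\psi)Y^\gamma$. The other terms converge because $\sup_{s\leq T}Y_s(\R^d)<\infty$. Both sides of the identity are right continuous, so it holds for all $t$ at once.
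\end{proof}

\section{Compact support in all dimensions}\label{s_csp}

From now on \eqref{e_param} holds and $Y$ is a weak solution. Theorem~\ref{thm_main} is a consequence of the following local estimate.

\begin{theorem}\label{thm_local}
Let $T>0$ and let $B\subset\R^d$ be a closed cube. Let $\zeta:[0,T]\times\R^d\to[0,1]$ be smooth, vanish outside $[0,T]\times B$, and satisfy $\langle Y_0,\zeta_0\rangle=0$. Then for every stopping time $\sigma\leq T$,
\[
\bP\bigg(\int_0^\sigma Y_s(\{\zeta_s=1\})\,ds>0\bigg)\leq C\,\E\bigg(\int_0^\sigma Y_s(B)\,ds\bigg),
\]
where $C$ depends only on $\alpha$, $\gamma$, $d$, $T$, $|B|$ and $\|\zeta\|_{C^2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $T>0$. Take $\delta=0$ in case (a) and $\delta\in(0,T)$ in case (b). Let $\theta:[0,T]\to[0,1]$ be smooth and equal to $1$ on $[\delta,T]$, with $\theta(0)=0$ in case (b). Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $[-1,1]^d$ and supported in $[-2,2]^d$. For all but finitely many $j\in\Z^d$, Theorem~\ref{thm_local} applies to $\zeta(s,x)=\theta(s)\chi(x-j)$ and $B_j=j+[-2,2]^d$, with a constant independent of $j$. We use it with
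\[
\sigma_n=T\wedge\inf\bigg\{t:\int_0^tY_s(\R^d)\,ds\geq n\bigg\},\qquad n\in\N.
\]
Since $\sum_j\int_0^{\sigma_n}Y_s(B_j)\,ds\leq5^dn$, the resulting probabilities are summable in $j$ for each $n$. Moreover, almost surely $\sigma_n=T$ for large $n$. By the Borel--Cantelli lemma, almost surely $\int_\delta^TY_s(j+[-1,1]^d)\,ds=0$ for all but finitely many $j$.

Thus there is a random compact set $K$ with $Y_s(K^c)=0$ for a.e.\ $s\in[\delta,T]$. As $K^c$ is open and $s\mapsto Y_s$ is weakly right continuous, $Y_s(K^c)=0$ for every $s\in[\delta,T)$. Now let $T\uparrow\infty$, and in case (b) also $\delta\downarrow0$, along sequences.
\end{proof}

We turn to Theorem~\ref{thm_local}. Fix $q$, and then $k\geq1$, depending only on $\alpha,\gamma,d$, such that
\begin{equation}\label{e_qk}
1<q<\min\Big\{\alpha,\frac{d+2}{d+1}\Big\},\qquad k(\alpha-p)\geq3\max\Big\{p,\frac{q-p}{q-1}\Big\}.
\end{equation}
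This is possible because $p<\alpha$. For $r\in(0,1)$, define
\[
w=(1-r\zeta)^{-1},\qquad\phi=w^k-1.
\]
In the rest of the paper, constants depend only on the quantities listed in Theorem~\ref{thm_local}. In particular, \emph{they do not depend on $r$}.

The function $\phi$ is smooth and non-negative, and it vanishes wherever $\zeta$ does. In particular $\langle Y_0,\phi_0\rangle=0$. We have $w\geq1$, and $\partial w=rw^2\partial\zeta$ for any first-order derivative $\partial$. Hence
\begin{equation}\label{e_deriv}
|\partial_s\phi|+|\nabla\phi|+|\Delta\phi|\leq C_0\,w^{k+2}\,1_B.
\end{equation}
Define the finite, continuous, adapted processes
\[
A_t=\int_0^t\!\!\int\phi^\alpha Y^p\,dx\,ds,\qquad D_t=\int_0^t\!\!\int_Bw^{k+2}\,Y\,dx\,ds,
\]
and the stopping time
\[
\tau=\sigma\wedge\inf\{t\leq T:A_t+D_t\geq1\}.
\]
Then $A_\tau+D_\tau\leq1$. When $p<1$ we will use the following bound, which is proved in Section~\ref{s_moment}.

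\begin{lemma}\label{lemma_moment}
We have $\displaystyle\E\bigg(\int_0^\tau\!\!\int(\phi Y)^q\,dx\,ds\bigg)\leq C\,\E\big(D_\tau^q+A_\tau^{q/\alpha}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
{\bf Step 1: the drift controls $A$.} By Lemma~\ref{lemma_time}, \eqref{e_deriv} and $\langle Y_t,\phi_t\rangle\geq0$,
\[
\int_0^t\!\!\int\phi\,Y^\gamma L(ds,dx)\geq-C_0D_t,\qquad t\leq T.
\]
Apply Lemma~\ref{lemma_lower} to the integrand $1_{\{s\leq\tau\}}\phi Y^\gamma$ and the process $C_0D_{t\wedge\tau}$. This gives
\begin{equation}\label{e_AD}
\E(A_\tau^{\beta/\alpha})\leq\frac{2\beta C_0}{\beta-1}\,\E(D_\tau)\qquad\text{for every }\beta>1.
\end{equation}

{\bf Step 2: gaining a power of $w$.} We claim that
\begin{equation}\label{e_gain}
\E(J)\leq C_1\E(D_\tau),\qquad\text{where }\ J=\int_0^\tau\!\!\int_B1_{\{w\geq2\}}\,w^{k+3}\,Y\,dx\,ds.
\end{equation}
Write $u=w^kY$, so that $w^{k+3}Y=w^3u$. On $\{w\geq2\}$ we have $w^k\leq2\phi$, and so
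\begin{equation}\label{e_u}
u\leq2\phi Y,\qquad w^{k(\alpha-p)}u^p\leq2^\alpha\phi^\alpha Y^p.
\end{equation}

Suppose that $p\geq1$. By \eqref{e_qk} and \eqref{e_u}, $(w^3u)^p\leq2^\alpha\phi^\alpha Y^p$ on $\{w\geq2\}$. H\"older's inequality on $[0,T]\times B$ gives $J\leq CA_\tau^{1/p}$. The claim follows from \eqref{e_AD} with $\beta=\alpha/p>1$.

Suppose that $p<1$. If $u^{q-1}\geq w^3$, then $w^3u\leq u^q$. If not, then $u^{1-p}\leq w^{3(1-p)/(q-1)}$. In either case,
\[
w^3u\leq u^q+w^{3(q-p)/(q-1)}u^p\leq u^q+w^{k(\alpha-p)}u^p.
\]
By \eqref{e_u} and Lemma~\ref{lemma_moment}, $\E(J)\leq C\,\E(D_\tau^q+A_\tau^{q/\alpha}+A_\tau)$. Since $D_\tau^q\leq D_\tau$, the claim follows from \eqref{e_AD} with $\beta=q$ and $\beta=\alpha$.

{\bf Step 3: absorption.} Let $m=\int_0^\sigma Y_s(B)\,ds$ and $R=\max\{2,2C_1\}$. Splitting the integral $D_\tau$ according to whether $w<R$ or $w\geq R$, we get $D_\tau\leq R^{k+2}m+J/R$. By \eqref{e_gain},
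\[
\E(D_\tau)\leq R^{k+2}\,\E(m)+\tfrac12\E(D_\tau).
\]
As $\E(D_\tau)$ is finite, it follows that $\E(D_\tau)\leq C\,\E(m)$.

If $D_\sigma\geq1$, then $A_\tau+D_\tau=1$. So by \eqref{e_AD} with $\beta=\alpha$,
\[
\bP(D_\sigma\geq1)\leq\E(A_\tau+D_\tau)\leq C\,\E(m).
\]
Since $w=(1-r)^{-1}$ on $\{\zeta=1\}$, this implies
\[
\bP\bigg(\int_0^\sigma Y_s(\{\zeta_s=1\})\,ds\geq(1-r)^{k+2}\bigg)\leq C\,\E(m).
\]
The right side does not depend on $r$, and letting $r\uparrow1$ proves the theorem.
\end{proof}

\section{The local moment bound}\label{s_moment}

It remains to prove Lemma~\ref{lemma_moment}, which we do by writing Duhamel's formula for $\phi Y$. Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ be the heat kernel. For $h\in(0,1]$, define functions on $\R\times\R^d$ by
\[
G^h(s,x)=1_{[0,T]}(s)\,G_{s+h}(x),\qquad K^h=G^h+|\nabla_xG^h|.
\]
In this section, norms and convolutions are taken in space-time. By scaling, for $\beta\geq1$,
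\[
\int G_s^\beta\,dx=C(\beta,d)\,s^{-d(\beta-1)/2},\qquad\int|\nabla G_s|^\beta\,dx=C'(\beta,d)\,s^{-\beta/2-d(\beta-1)/2}.
\]
We have $d(\alpha-1)<2$ by \eqref{e_param}, and $q+d(q-1)<2$ by \eqref{e_qk}. Therefore
\begin{equation}\label{e_kernel}
\|G^h\|_\alpha+\|K^h\|_q\leq C\qquad\text{uniformly in }h\in(0,1].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma_moment}]
Let $Q=(0,T]\times B$, and set
\[
F=1_{(0,\tau]\times B}\,w^{k+2}\,Y,\qquad H=1_{(0,\tau]\times B}\,\phi\,Y^\gamma.
\]
Then $\|F\|_1=D_\tau$ and $\|H^\alpha\|_1=A_\tau$. For $(t,x)\in Q$, let
\[
U_h(t,x)=1_{\{t\leq\tau\}}\int G_h(x-y)\phi(t,y)\,Y_t(dy).
\]

Fix $(t,x)\in Q$ and apply Lemma~\ref{lemma_time} on $[0,t]$ to $\psi(s,y)=\phi(s,y)G_{t+h-s}(x-y)$. The initial term vanishes. Since $G$ solves the heat equation,
\[
(\partial_s+\Delta_y)\psi=G_{t+h-s}(x-y)\,(\partial_s+\Delta)\phi-2(\nabla G_{t+h-s})(x-y)\cdot\nabla\phi.
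\]
By \eqref{e_deriv} we conclude that, almost surely,
\[
U_h(t,x)\leq2C_0\,(K^h*F)(t,x)+\bigg|\int_0^t\!\!\int G^h(t-s,x-y)H(s,y)\,L(ds,dy)\bigg|.
\]
Take $q$th moments, using Lemma~\ref{lemma_upper} for the last term, and then integrate over $(t,x)\in Q$. This gives
\[
\E\bigg(\int_QU_h^q\bigg)\leq C\,\E\bigg(\|K^h*F\|_q^q+\int_Q\big((G^h)^\alpha*H^\alpha\big)^{q/\alpha}\bigg).
\]
By Young's convolution inequality, the first term in the expectation on the right is at most $\|K^h\|_q^q\,D_\tau^q$. By H\"older's inequality, the second is at most
\[
|Q|^{1-q/\alpha}\,\|(G^h)^\alpha*H^\alpha\|_1^{q/\alpha}=|Q|^{1-q/\alpha}\,\|G^h\|_\alpha^q\,A_\tau^{q/\alpha}.
\]
In view of \eqref{e_kernel}, $\E(\int_QU_h^q)\leq C\,\E(D_\tau^q+A_\tau^{q/\alpha})$ uniformly in $h$.

Almost surely, $Y_t$ has the integrable density $Y(t,\cdot)$ for a.e.\ $t$. By the Lebesgue differentiation theorem, $U_h\to1_{\{t\leq\tau\}}\phi Y$ a.e.\ on $Q$ as $h\downarrow0$. Since $\phi$ vanishes for $x\notin B$, Fatou's lemma finishes the proof.
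\end{proof}

\end{document}
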